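\documentclass[a4paper,11pt]{article}
\usepackage[T1]{fontenc}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb,amsthm,fullpage}
\usepackage[round]{natbib}
\usepackage[colorlinks,linkcolor=blue,citecolor=blue]{hyperref}

\newtheorem{theorem}{Theorem}[section]

\newcommand{\mi}[1]{\boldsymbol{#1}}
\newcommand{\mj}{\mi{j}}
\newcommand{\ml}{\mi{\ell}}
\newcommand{\cJ}{\mathcal{J}}
\newcommand{\W}{\mathcal{W}}
\newcommand{\E}{\mathbb{E}}
\renewcommand{\P}{\mathbb{P}}
\newcommand{\ind}{\mathbf{1}}
\newcommand{\KL}{\operatorname{KL}}
\newcommand{\TV}{\operatorname{TV}}
\newcommand{\sign}{\operatorname{sign}}
\newcommand{\loss}{d_{\W^{\delta}(1)}}

\begin{document}

\title{A short proof of the minimax rates for locally private density estimation under adversarial losses}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We give a short proof of the minimax rates of Albert, Chevallier, Laurent and Sacko for locally private density estimation under Sobolev adversarial losses. Both bounds come from one probability distribution on the Fourier indices. For the lower bound, this distribution sets the side lengths of a hypercube of Fourier coefficients. Some vertices of the hypercube may fail to be densities, but every private channel maps them to probability measures, so no localized construction is needed. For the upper bound, each individual draws one index from the distribution and releases it with one randomized sign. The same argument covers non-integer smoothness, gives the exact logarithmic factor in the critical case, and removes a restriction from the anisotropic result.
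\end{abstract}

\section{Introduction}\label{sect:intro}

This paper revisits the minimax rates obtained by \citet{ACLS} for estimating a density from privatized data. We begin with the setting, and then compare the available proofs.

\paragraph{Local differential privacy.}
Each of $n$ individuals holds one of the i.i.d.\ variables $X_1,\ldots,X_n$, which have an unknown density $f$ on $[0,1]^d$. In turn, individual $i$ publishes $Z_i\sim Q_i(\cdot\mid X_i,Z_1,\ldots,Z_{i-1})$. The mechanism $Q=(Q_1,\ldots,Q_n)$ is \emph{$\alpha$-locally differentially private} ($\alpha$-LDP) if
\begin{equation}\label{eq:LDP}
Q_i(B\mid x,z_1,\ldots,z_{i-1})\leq e^{\alpha}\,Q_i(B\mid x',z_1,\ldots,z_{i-1})
\end{equation}
for all $i$, $x$, $x'$, $z_1,\ldots,z_{i-1}$ and all measurable sets $B$. It is \emph{non-interactive} if no $Q_i$ depends on the earlier outputs. We write $\mathcal{Q}_\alpha$ for the set of all $\alpha$-LDP mechanisms. Density estimation in this model is studied by \citet{DJW} for the $L_2$ loss and by \citet{BDKS} for $L_p$ losses.

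\paragraph{Adversarial losses and minimax rate.}
A class $\mathcal{G}$ of discriminators defines the loss $d_{\mathcal{G}}(f_1,f_2)=\sup_{g\in\mathcal{G}}\int(f_1-f_2)g$; see \citet{Liang} for the theory without privacy. The quantity of interest is
$$
\rho_n(\mathcal{F},\mathcal{G},\mathcal{Q}_\alpha)=\inf_{Q\in\mathcal{Q}_\alpha}\inf_{\tilde f}\sup_{f\in\mathcal{F}}\E\big[d_{\mathcal{G}}(\tilde f,f)\big],
$$
where $\tilde f$ is computed from $Z_1,\ldots,Z_n$. Suprema over $f$ are always restricted to densities. Let $\mathcal{F}$ and $\mathcal{G}$ be Sobolev balls of smoothness $\beta$ and $\delta$. The main result of \citet[Theorems 2.1 and 2.2]{ACLS} is that $\rho_n$ has order
\begin{equation}\label{eq:ACLSrate}
\max\Big\{(n\alpha^2)^{-\frac{\beta+\delta}{2\beta+2d}},\,(n\alpha^2)^{-1/2}\Big\},
\end{equation}
and that a non-interactive mechanism attains it. Their lower bound assumes that $\beta$ and $\delta$ are integers, and their upper bound has an extra factor $\log(n\alpha^2)^{2d}$ when $\delta=d$.

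\paragraph{Earlier proofs.}
For the lower bound, \citet{ACLS} build a family of densities and a family of discriminators from bump functions. They place both in Sobolev balls through a characterization by derivatives, and then apply Assouad's lemma with a contraction inequality of \citet{DJW}. For the upper bound, they cut the indices into dyadic blocks, share the privacy budget among the blocks, and run a hypercube randomizer in each one.

The closest later work is that of \citet{LCH}, who show that the exact rate at $\delta=d$ is $\log(n\alpha^2)/\sqrt{n\alpha^2}$. They treat only this critical smoothness, but they also cover Besov discriminators and blackboard protocols, which we do not. Their mechanism combines an ellipsoid scaling \citep{NT} with a spherical randomizer. Their lower bound combines the Fisher information contraction of \citet{BCO}, the van Trees inequality and a clipping step. It is carried out on a rectangle of Fourier coefficients that consists entirely of densities.

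\paragraph{A simpler argument.}
We prove both bounds for all real $\beta,\delta>0$, with the same constructions in the three regimes. The upper bound is a second moment computation for a single random sign, with no blocks, no budget sharing and no multivariate randomizer. The lower bound stays in the Fourier basis and quotes no result on privacy. Its tools are the inequalities of Bessel, Khintchine and Pinsker, and basic properties of the Kullback--Leibler divergence.

The obstacle to working in the Fourier basis is that, for $\delta<d$ and $\beta<d/2$, a hypercube of the required size contains functions that take negative values. We keep these functions. The Bessel inequality that limits the information in a private channel also shows that the channel maps them to probability measures. Assouad's argument can therefore be run on the whole hypercube, and the few bad vertices are discarded at the end.

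Several ingredients are borrowed. Reporting one uniformly chosen coordinate by randomized response \citep{Warner} is the method of \citet{Harmony}. Our non-uniform weights correspond to the scaling of \citet{LCH}, and at $\delta=d$ our side lengths are, up to constants, those of their rectangle. Bounding the information summed over the coordinates of a hypercube goes back to \citet{DJW}, and \citet{ACST} do so for general orthogonal perturbations. Priors that charge the parameter set only with high probability are familiar from Pinsker's theorem \citep[Chapter 3]{Tsybakov}; see \citet{Dalelane} for densities. That random signs make a trigonometric polynomial uniformly small is classical \citep{SZ}.

\medskip
Section \ref{sect:iso} states the two bounds and describes the mechanism. Section \ref{sect:ani} extends them to anisotropic balls, and Section \ref{sect:proofs} contains the proofs. Theorem 2.2 of \citet{ACLS} is phrased for their particular mechanism, so Appendix \ref{app:block} also proves it in that form; the rest of the paper does not use this appendix. We do not revisit their adaptive procedure.

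Throughout, $\alpha$ belongs to $(0,A]$ and
$$N=n\alpha^2\geq1.$$
The positive constants $c$ and $C$, and those implicit in $\asymp$, depend only on $A$, $d$, the radius $R$ and the smoothness parameters.

\section{Minimax rates over isotropic Sobolev balls}\label{sect:iso}

\subsection{Sobolev balls and weights on the Fourier indices}\label{sect:weights}

On $[0,1]$, let $\varphi_1=1$, $\varphi_{2j}(t)=\sqrt2\cos(2\pi jt)$ and $\varphi_{2j+1}(t)=\sqrt2\sin(2\pi jt)$. For $\mj\in\{1,2,\ldots\}^d$, the products $\varphi_{\mj}(x)=\prod_{m=1}^d\varphi_{j_m}(x_m)$ form an orthonormal basis of $L_2([0,1]^d)$, and $|\varphi_{\mj}|\leq2^{d/2}$. Set $\theta_{\mj}(f)=\int f\varphi_{\mj}$ and
$$
v_{\mj}=\Big(\sum_{m=1}^d j_m^{2\beta}\Big)^{1/2},\qquad
w_{\mj}=\Big(\sum_{m=1}^d j_m^{2\delta}\Big)^{1/2}.
$$
The balls containing the densities and the discriminators are
$$
\W^\beta(R)=\Big\{f\,;\ \sum_{\mj}v_{\mj}^2\theta_{\mj}(f)^2\leq R^2\Big\},\qquad
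\W^\delta(1)=\Big\{g\,;\ \sum_{\mj}w_{\mj}^2\theta_{\mj}(g)^2\leq1\Big\}.
$$
By Parseval's identity and the Cauchy--Schwarz inequality, with its equality case,
\begin{equation}\label{eq:loss}
\loss(f_1,f_2)^2=\sum_{\mj}\frac{\big(\theta_{\mj}(f_1)-\theta_{\mj}(f_2)\big)^2}{w_{\mj}^2}.
\end{equation}
With the notation $|\mj|=\max_m j_m$, we have
\begin{equation}\label{eq:vw}
|\mj|^\beta\leq v_{\mj}\leq\sqrt d\,|\mj|^\beta,\qquad |\mj|^\delta\leq w_{\mj}\leq\sqrt d\,|\mj|^\delta.
\end{equation}

Given an integer $J\geq2$, let $\cJ=\{\mj\,;\ 1<|\mj|\leq J\}$. This set omits the constant function and has at most $J^d$ elements. Both bounds rely on the probability distribution
\begin{equation}\label{eq:p}
p_{\mj}=\frac{1}{S_J\,w_{\mj}}\quad(\mj\in\cJ),\qquad\text{where}\qquad S_J=\sum_{\mj\in\cJ}\frac1{w_{\mj}}.
\end{equation}
There are $s^d-(s-1)^d\asymp s^{d-1}$ indices with $|\mj|=s$. Hence $S_J\asymp\sum_{s=2}^Js^{d-1-\delta}$, that is,
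\begin{equation}\label{eq:S}
S_J\asymp J^{d-\delta}\ \text{ if }\delta<d,\qquad S_J\asymp\log J\ \text{ if }\delta=d,\qquad S_J\asymp1\ \text{ if }\delta>d.
\end{equation}
We always take $J=\lfloor N^\kappa\rfloor+1$, with $\kappa=1/(2\beta+2d)$ if $\delta<d$, and with some $\kappa>0$ depending only on $\beta,\delta,d$ otherwise. For every such choice, \eqref{eq:S} gives
\begin{equation}\label{eq:rate}
\frac{S_J}{\sqrt N}\asymp r(N):=
\begin{cases}
N^{-\frac{\beta+\delta}{2\beta+2d}}&\text{if }\delta<d,\\
N^{-1/2}\log(2N)&\text{if }\delta=d,\\
N^{-1/2}&\text{if }\delta>d.
\end{cases}
\end{equation}
Thus $r(N)$ equals \eqref{eq:ACLSrate} when $\delta\neq d$, and equals \eqref{eq:ACLSrate} times $\log(2N)$ when $\delta=d$.

\subsection{Lower bound}

\begin{theorem}\label{thm:lower}
Let $\beta,\delta>0$, $R^2>d$, and $\alpha\in(0,A]$ with $n\alpha^2\geq1$. Then
$$
\rho_n\big(\W^\beta(R),\W^\delta(1),\mathcal{Q}_\alpha\big)\geq c\,r(n\alpha^2).
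$$
\end{theorem}

The proof is in Section \ref{sect:prooflower}. The statement contains Theorem 2.1 of \citet{ACLS}, interactive mechanisms included, and does not require integer smoothness. At $\delta=d$ it gives the logarithmic factor found by \citet{LCH}.

\subsection{Index sampling mechanism and optimal estimator}\label{sect:mech}

Let $\tau=2^{-d/2}\tanh(\alpha/2)$. Independently of the others, individual $i$ proceeds as follows.
\begin{enumerate}
\item Draw an index $K_i\in\cJ$ from the distribution \eqref{eq:p}, independently of $X_i$.
\item Draw a sign $Y_i\in\{-1,1\}$ with $\P(Y_i=y\mid X_i,K_i)=\frac12\big(1+y\,\tau\varphi_{K_i}(X_i)\big)$.
\item Publish $Z_i=(K_i,Y_i)$.
\end{enumerate}
The density is then estimated by
\begin{equation}\label{eq:estimator}
\hat f_J=1+\frac1{n\tau}\sum_{i=1}^n\frac{Y_i}{p_{K_i}}\,\varphi_{K_i}.
\end{equation}

\begin{theorem}\label{thm:upper}
Let $\beta,\delta>0$, $R^2\geq d$, and $\alpha\in(0,A]$ with $n\alpha^2\geq1$. The mechanism above is non-interactive and $\alpha$-LDP. For $J=\lfloor(n\alpha^2)^{1/(2\beta+2d)}\rfloor+1$,
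$$
\sup_{f\in\W^\beta(R)}\E\big[\loss(\hat f_J,f)\big]\leq C\,r(n\alpha^2).
$$
\end{theorem}

The proof is in Section \ref{sect:proofupper}. This is the upper bound of \citet{ACLS}, with the power of the logarithm at $\delta=d$ lowered from $2d$ to $1$. Together, the two theorems show that $\rho_n\asymp r(n\alpha^2)$ whenever $R^2>d$.

\section{Minimax rates over anisotropic Sobolev balls}\label{sect:ani}

For $\mi\beta,\mi\delta\in(0,\infty)^d$, define $\W^{\mi\beta}(R)$ and $\W^{\mi\delta}(1)$ as in Section \ref{sect:weights}, with $v_{\mj}^2=\sum_mj_m^{2\beta_m}$ and $w_{\mj}^2=\sum_mj_m^{2\delta_m}$. Let $\beta$ and $\delta$ be the harmonic means of the $\beta_m$ and of the $\delta_m$. Following \citet{ACLS}, we assume that $\beta_m/\beta=\delta_m/\delta$ for every $m$. The only other change is that $\cJ$ is now defined from
\begin{equation}\label{eq:aninorm}
|\mj|=\max_m j_m^{\beta_m/\beta}=\max_m j_m^{\delta_m/\delta}.
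\end{equation}

\begin{theorem}\label{thm:ani}
With these definitions, Theorems \ref{thm:lower} and \ref{thm:upper} hold for $\W^{\mi\beta}(R)$ and $\W^{\mi\delta}(1)$.
\end{theorem}

The proof is in Section \ref{sect:proofani}. The upper bound of \citet[Theorem 3.2]{ACLS} requires the $\delta_m$ to be all below $d$, all equal to $d$, or all above $d$, and the mixed cases are left open there. Theorem \ref{thm:ani} shows that the regime depends only on the harmonic mean $\delta$.

\section{Main proofs}\label{sect:proofs}

\subsection{Proof of Theorem \ref{thm:lower}}\label{sect:prooflower}

We use four textbook facts; see \citet{PW} for the first three.
\begin{enumerate}
\item[(a)] $\KL(P,P')$ is the supremum of $\sum_BP(B)\log\frac{P(B)}{P'(B)}$ over finite measurable partitions. This sum does not decrease under refinement. Since $\log u\leq u-1$, it is at most $\sum_B\frac{(P(B)-P'(B))^2}{P'(B)}$.
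\item[(b)] Chain rule: the divergence between two laws of $(Z_1,\ldots,Z_n)$ is the sum over $i$ of the divergences between the conditional laws of $Z_i$ given the past, averaged under the first law.\footnote{As usual, the $\sigma$-field of the outputs is taken countably generated. This loses nothing here. The finitely many signs $\tilde\nu_{\mj}$ of Step 3 are measurable with respect to countably many sets, and so are the functions $Q_i(B\mid\cdot)$ for $B$ in a countable algebra. Iterating gives a countably generated sub-$\sigma$-field to which the mechanism can be restricted.}
\item[(c)] Pinsker's inequality: $\TV(P,P'):=\sup_B|P(B)-P'(B)|\leq\sqrt{\KL(P,P')/2}$.
\item[(d)] Khintchine's inequality: for independent uniform signs $\nu_j$, real numbers $b_j$ and an integer $k\geq1$, $\E\big[(\sum_j\nu_jb_j)^{2k}\big]\leq\big(k\sum_jb_j^2\big)^k$.
\end{enumerate}

Take $J=\lfloor N^\kappa\rfloor+1$, with $\kappa=1/(2\beta+2d)$ if $\delta<d$ and $\kappa=1/(2\beta+2d+\delta)$ otherwise. Then $S_JJ^{2\beta+d+\delta}\leq CN$, by \eqref{eq:S} in the first case and by $S_J\leq J^d$ in the second. For $\gamma>0$ and $\nu\in\{-1,1\}^{\cJ}$, set
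$$
f_\nu=1+h_\nu,\qquad h_\nu=\sum_{\mj\in\cJ}\nu_{\mj}a_{\mj}\varphi_{\mj},\qquad a_{\mj}=\frac{\gamma}{\sqrt{Np_{\mj}}}.
$$
By \eqref{eq:vw} and \eqref{eq:p}, there is a constant $C_0=C_0(d,\beta,\delta)$ such that
\begin{equation}\label{eq:sigma}
\sigma^2:=\sum_{\mj\in\cJ}a_{\mj}^2=\frac{\gamma^2S_J}{N}\sum_{\mj\in\cJ}w_{\mj}\leq\sqrt d\,\gamma^2\,\frac{S_JJ^{d+\delta}}{N}\leq C_0\gamma^2J^{-2\beta}.
\end{equation}
We fix $\gamma$ small enough for the four inequalities marked $(*)$ below to hold. By \eqref{eq:sigma}, it can be chosen depending only on $A,d,\beta,\delta,R$. We write $\P_\nu$ and $\E_\nu$ for a uniform draw of $\nu$, and $\nu^{\mj}$ for $\nu$ with its coordinate $\mj$ flipped.

\paragraph{Step 1: most vertices are densities in the ball.}
Every $f_\nu$ has integral one. It belongs to $\W^\beta(R)$, because
$$
\sum_{\mj}v_{\mj}^2\theta_{\mj}(f_\nu)^2\leq d+dJ^{2\beta}\sigma^2\overset{(*)}{\leq}R^2.
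$$
Let $k=\lceil d/(2\beta)\rceil$. The frequencies of the trigonometric polynomial $h_\nu^k$ lie in $[-kJ/2,kJ/2]^d$, so there are at most $(2kJ)^d$ of them. The Cauchy--Schwarz inequality on its coefficients gives $\|h_\nu\|_\infty^{2k}\leq(2kJ)^d\int h_\nu^{2k}$. By Markov's inequality, and (d) at each point $x$,
\begin{equation}\label{eq:bad}
\P_\nu\big(\|h_\nu\|_\infty>1\big)\leq(2kJ)^d\,(k2^d\sigma^2)^k\leq(2k)^d\,(k2^dC_0\gamma^2)^k\overset{(*)}{\leq}\frac18,
\end{equation}
where we used $2k\beta\geq d$. Call $\nu$ \emph{good} if $\|h_\nu\|_\infty\leq1$. In that case $f_\nu$ is a density in $\W^\beta(R)$.

\paragraph{Step 2: every vertex defines an output law, and neighbouring laws are close.}
Let $Q\in\mathcal{Q}_\alpha$. Fix $i$ and a past $z_1,\ldots,z_{i-1}$, and write
$$
q_B(x)=Q_i(B\mid x,z_1,\ldots,z_{i-1}),\qquad\mu(B)=\int q_B,\qquad m_\nu(B)=\int q_Bf_\nu.
$$
By \eqref{eq:LDP}, $e^{-\alpha}\mu(B)\leq q_B\leq e^\alpha\mu(B)$, and thus $|q_B-\mu(B)|\leq\alpha e^A\mu(B)$. The $\varphi_{\mj}$ with $\mj\in\cJ$ are orthogonal to constants, so Bessel's inequality yields
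\begin{equation}\label{eq:bessel}
\sum_{\mj\in\cJ}\theta_{\mj}(q_B)^2\leq\alpha^2e^{2A}\mu(B)^2.
\end{equation}
We use \eqref{eq:bessel} twice. First, with the Cauchy--Schwarz inequality, it gives
\begin{equation}\label{eq:positive}
m_\nu(B)=\mu(B)+\sum_{\mj\in\cJ}\nu_{\mj}a_{\mj}\theta_{\mj}(q_B)\geq(1-Ae^A\sigma)\,\mu(B)\overset{(*)}{\geq}\frac{\mu(B)}2.
\end{equation}
Since $m_\nu$ has total mass $\int f_\nu=1$, it is a probability measure for \emph{every} $\nu$, good or not. As $i$ and the past vary, these measures are the successive conditional laws of a probability measure $M_\nu$. When $\nu$ is good, $M_\nu$ is the law of $(Z_1,\ldots,Z_n)$ under the density $f_\nu$.

Second, consider a finite partition of the output space. We ignore its $\mu$-null cells, which are null for every $m_\nu$. Since $p_{\mj}a_{\mj}^2=\gamma^2/N$, \eqref{eq:bessel} and \eqref{eq:positive} give
$$
\sum_{\mj\in\cJ}p_{\mj}\sum_B\frac{\big(m_\nu(B)-m_{\nu^{\mj}}(B)\big)^2}{m_{\nu^{\mj}}(B)}
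\leq\sum_B\frac{2}{\mu(B)}\sum_{\mj\in\cJ}4p_{\mj}a_{\mj}^2\theta_{\mj}(q_B)^2
\leq\frac{8e^{2A}\gamma^2}{n}\overset{(*)}{\leq}\frac1{2n}.
$$
Finitely many partitions have a common refinement, so (a) shows that $\sum_{\mj}p_{\mj}\KL(m_\nu,m_{\nu^{\mj}})\leq1/(2n)$ for every $i$ and every past. Average this over the past under $M_\nu$, a law that does not depend on $\mj$, and sum over $i$. By (b), we get $\sum_{\mj}p_{\mj}\KL(M_\nu,M_{\nu^{\mj}})\leq1/2$. By (c) and Jensen's inequality,
\begin{equation}\label{eq:TV}
\sum_{\mj\in\cJ}p_{\mj}\TV(M_\nu,M_{\nu^{\mj}})\leq\frac12\qquad\text{for every }\nu.
\end{equation}

\paragraph{Step 3: Assouad's argument.}
Given an estimator $\tilde f$, let $\tilde\nu_{\mj}=1$ if $\theta_{\mj}(\tilde f)\geq0$ and $\tilde\nu_{\mj}=-1$ otherwise. Set
$$H_\nu=\sum_{\mj\in\cJ}p_{\mj}\ind_{\{\tilde\nu_{\mj}\neq\nu_{\mj}\}}\in[0,1].$$
A wrong sign at $\mj$ forces $|\theta_{\mj}(\tilde f)-\theta_{\mj}(f_\nu)|\geq a_{\mj}$. Moreover $a_{\mj}^2/w_{\mj}^2=p_{\mj}\gamma^2S_J^2/N$. Hence, by \eqref{eq:loss},
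$$
\loss(\tilde f,f_\nu)\geq\frac{\gamma S_J}{\sqrt N}\sqrt{H_\nu}\geq\frac{\gamma S_J}{\sqrt N}H_\nu.
$$
For every $\nu$ and $\mj$,
$$M_\nu(\tilde\nu_{\mj}\neq\nu_{\mj})+M_{\nu^{\mj}}(\tilde\nu_{\mj}=\nu_{\mj})\geq1-\TV(M_\nu,M_{\nu^{\mj}}),$$
and the two terms on the left have the same average over $\nu$. Summing with the weights $p_{\mj}$ and using \eqref{eq:TV}, we obtain $\E_\nu\int H_\nu\,dM_\nu\geq1/4$. Since $H_\nu\leq1$, \eqref{eq:bad} shows that the vertices that are not good contribute at most $1/8$ to this average. Therefore
$$
\sup_{f\in\W^\beta(R)}\E\big[\loss(\tilde f,f)\big]
\geq\frac{\gamma S_J}{\sqrt N}\,\E_\nu\Big[\ind_{\{\nu\text{ good}\}}\int H_\nu\,dM_\nu\Big]
\geq\frac{\gamma S_J}{8\sqrt N}.
$$
As $Q$ and $\tilde f$ are arbitrary, the theorem follows from \eqref{eq:rate}. \qed

\subsection{Proof of Theorem \ref{thm:upper}}\label{sect:proofupper}

Whatever the value of $X_i$, the probability of the output $(\mj,y)$ lies between $\frac{p_{\mj}}2(1-\tanh\frac\alpha2)$ and $\frac{p_{\mj}}2(1+\tanh\frac\alpha2)$. The ratio of these bounds is $e^\alpha$, which proves \eqref{eq:LDP}.

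For $\mj\in\cJ$, the coefficient $\theta_{\mj}(\hat f_J)$ is the average of the $n$ i.i.d.\ variables $Y_i\ind_{\{K_i=\mj\}}/(\tau p_{\mj})$. These have mean $\theta_{\mj}(f)$ and second moment $1/(\tau^2p_{\mj})$. The constant coefficients of $\hat f_J$ and $f$ both equal one. By \eqref{eq:loss}, \eqref{eq:vw} and \eqref{eq:p},
$$
\E\big[\loss(\hat f_J,f)^2\big]
\leq\frac1{n\tau^2}\sum_{\mj\in\cJ}\frac1{p_{\mj}w_{\mj}^2}+\sum_{|\mj|>J}\frac{\theta_{\mj}(f)^2}{w_{\mj}^2}
\leq\frac{S_J^2}{n\tau^2}+R^2J^{-2(\beta+\delta)}.
$$
By concavity, $\tanh(\alpha/2)\geq\alpha\tanh(A/2)/A$, so that $n\tau^2\geq cN$. The choice of $J$ and \eqref{eq:S} give $J^{-(\beta+\delta)}\leq J^{d-\delta}/\sqrt N\leq CS_J/\sqrt N$. The right-hand side is thus at most $CS_J^2/N$, and we conclude by Jensen's inequality and \eqref{eq:rate}. \qed

\subsection{Proof of Theorem \ref{thm:ani}}\label{sect:proofani}

With the definition \eqref{eq:aninorm}, both \eqref{eq:loss} and \eqref{eq:vw} remain true. For real $u\geq1$, the set $\{|\mj|\leq u\}$ is a box with sides $\lfloor u^{\beta/\beta_m}\rfloor$. As $\sum_m\beta/\beta_m=d$, its cardinality lies between $(u/2)^d$ and $u^d$. In particular $\#\cJ\leq J^d$, and the number of frequencies in Step 1 is at most $\prod_m(k\lfloor J^{\beta/\beta_m}\rfloor+1)\leq(2kJ)^d$. Moreover,
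$$
\sum_{|\mj|\leq J}|\mj|^{-\delta}=\delta\int_1^\infty\#\big\{|\mj|\leq\min(u,J)\big\}\,\frac{du}{u^{\delta+1}}\asymp\int_1^Ju^{d-1-\delta}\,du+J^{d-\delta}.
$$
Some $\beta_m$ is at most $\beta$, so $\cJ$ contains an index with $|\mj|\leq2$. Removing $(1,\ldots,1)$ from the sum therefore changes it by a bounded factor, and \eqref{eq:S} holds. Sections \ref{sect:prooflower} and \ref{sect:proofupper} use no other property of the indices. \qed

\appendix
\section{Complementary proof for the block mechanism}\label{app:block}

We show that \eqref{eq:loss} also gives Theorem 2.2 of \citet{ACLS} for their own mechanism and estimator, which we first restate.

\paragraph{The mechanism.}
Let $J=2^{L+1}-1$. For $\ml\in\{0,\ldots,L\}^d$, the block $\prod_m\{2^{\ell_m},\ldots,2^{\ell_m+1}-1\}$ has $d_{\ml}=2^{\ell_1+\cdots+\ell_d}$ elements. It receives the privacy level $\alpha_{\ml}=\alpha s_{\ml}/T$, where $s_{\ml}=d_{\ml}^{(1-\delta/d)/2}$ and $T=\sum_{\ml}s_{\ml}$. The blocks are treated independently given the observation $X$.

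In a block of size $k$ and level $a$, one draws independent signs $V_{\mj}$ with means $2^{-d/2}\varphi_{\mj}(X)$. One then draws $U\in\{-1,1\}^k$ as follows. The points orthogonal to $V$ keep their uniform mass, and the remaining mass is spread uniformly over $\{\langle u,V\rangle>0\}$ and over $\{\langle u,V\rangle<0\}$, in the ratio $e^a:1$. These two sets have the same size, so, with $\sign(0)=0$,
\begin{equation}\label{eq:block}
\P(U=u\mid V,X)=2^{-k}\big(1+\tanh(a/2)\sign\langle u,V\rangle\big).
\end{equation}
The published values are $Z_{\mj}=2^{d/2}\Gamma_kU_{\mj}/\tanh(a/2)$, where $1/\Gamma_k=2^{1-k}\binom{k-1}{\lfloor(k-1)/2\rfloor}$. The coefficients of the estimator $\check f_J$ are the averages of the $Z_{\mj}$ over the individuals for $|\mj|\leq J$, and zero otherwise. By \eqref{eq:block}, each block is $a$-LDP. Since $\sum_{\ml}\alpha_{\ml}=\alpha$, the mechanism is $\alpha$-LDP.

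\paragraph{Its risk.}
Let $W_k=\varepsilon_1+\cdots+\varepsilon_k$ be a sum of independent uniform signs. By exchangeability, and then by conditioning on $W_{k-1}$,
$$
\frac{\E|W_k|}{k}=\E[\varepsilon_k\sign W_k]=\P\big(W_{k-1}\in\{0,1\}\big)=\frac1{\Gamma_k}.
$$
Hence \eqref{eq:block} gives $\E[U_{\mj}\mid V,X]=\tanh(a/2)V_{\mj}/\Gamma_k$, and so $\E[Z_{\mj}]=\theta_{\mj}(f)$. H\"older's inequality gives $\E|W_k|\geq(\E W_k^2)^{3/2}(\E W_k^4)^{-1/2}\geq\sqrt{k/3}$, and so $Z_{\mj}^2\leq Ck/a^2$. On the block $\ml$, we have $w_{\mj}\geq d_{\ml}^{\delta/d}$. For a density $f$ in $\W^\beta(R)$, \eqref{eq:loss} now yields
$$
\E\big[\loss(\check f_J,f)^2\big]-R^2J^{-2(\beta+\delta)}
\leq C\sum_{\ml}\frac{d_{\ml}^{2-2\delta/d}}{n\alpha_{\ml}^2}
=\frac{CT^2}{N}\sum_{\ml}s_{\ml}^2\leq\frac{CT^4}{N}.
$$
The risk is thus at most $CT^2/\sqrt N+RJ^{-(\beta+\delta)}$, where $T=\big(\sum_{l=0}^L2^{l(1-\delta/d)/2}\big)^d$. The three cases of their theorem follow.
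\begin{itemize}
\item If $\delta<d$, then $T^2\leq CJ^{d-\delta}$, and $J\asymp N^{1/(2\beta+2d)}$ gives the bound $CN^{-(\beta+\delta)/(2\beta+2d)}$.
\item If $\delta>d$, then $T^2\leq C$, and $J\asymp N^{1/(2\beta+2\delta)}$ gives the bound $CN^{-1/2}$.
\item If $\delta=d$, then $T^2=(L+1)^{2d}$, and $J\asymp(N/\log(N)^{4d})^{1/(2\beta+2d)}$ gives the bound $C\log(N)^{2d}/\sqrt N$ for $N$ bounded away from $1$. This proviso is implicit in the original statement: the bound tends to $0$ as $N\downarrow1$, which Theorem \ref{thm:lower} rules out when $R^2>d$.
\end{itemize}

\end{document}
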